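\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Complete Feigenbaum Cascade of Stable Breathers in a Damped Model of DNA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the driven Peyrard--Bishop--Dauxois chain has an infinite period-doubling cascade of stable discrete breathers at fixed nonzero damping and fixed nonzero coupling. The result holds on the infinite chain, for every base-pair sequence, and for nonresonant drives both below and above the linear frequency. In natural units it requires small damping $\gamma$ and coupling $k\le\gamma^{2+\epsilon}$, and the exponent $2$ cannot be lowered for breathers of this type. The doublings accumulate with the universal ratio $\delta=4.669\ldots$ at the drive amplitude $\gamma e^{\Omega}(1+o(1))$, where they end in a stable aperiodic breather. The localization bound is the same for all periods.
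\end{abstract}
\maketitle

{\em Introduction.---} A lattice of nonlinear oscillators can confine a periodic vibration to a few sites \cite{FG}. MacKay and Aubry proved the existence of such discrete breathers by continuation from the anti-continuum limit \cite{MA}, and Sepulchre and MacKay extended the method to dissipative networks \cite{SM}. For periodically driven, damped lattices there are existence results \cite{Hennig}, numerical period-doubling routes to localized chaos \cite{MFFM}, and experiments on sub-harmonic breathers \cite{Palmero}.

In the Peyrard--Bishop--Dauxois (PBD) model of DNA \cite{PBD}, a breather is a local opening of the double strand. Maniadis, Alexandrov, Bishop and Rasmussen \cite{MABR} added a drive of period $T$ and computed stable breathers with periods up to $6T$. They traced these to the coexistence of two stable responses of a single Morse oscillator. They also argued that a whole cascade of such breathers exists, and stated that dissipation truncates it. Continuation alone cannot decide the question. It treats one orbit at a time, and it gives no control of the admissible coupling as the period grows. It also presupposes a cascade for the single oscillator, of which we know no proof.

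Here we prove that a complete cascade exists in the damped, coupled chain. We study orbits on which one base pair stays open for a time of order $1/\gamma$, and show that their return map is close to the quadratic family. Rescaling to that family is a classical idea near homoclinic tangencies \cite{PT}. In the present problem the saddle is degenerate and lies at infinity, and the phase space is infinite-dimensional, so we derive the limit directly. We then apply renormalization, adapting to a Banach space the approach of Collet, Eckmann and Koch \cite{CEK}.

\medskip
{\em DNA model.---} Choose the base pair that is to open and label it $0$. We measure displacement in units of its inverse Morse width and time in units of its inverse linear frequency. The equations of motion are
\begin{equation}\label{model}
\ddot y_n+\gamma\dot y_n+U_n'(y_n)=F\sin\Omega t+h_n,\qquad h_n=-\partial_{y_n}(W_n+W_{n+1}),\qquad n\in\mathbb Z,
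\end{equation}
\[
U_n(y)=D_n(e^{-a_ny}-1)^2,\qquad W_n=\tfrac12k_n\bigl(1+\rho e^{-\beta(y_n+y_{n-1})}\bigr)(y_n-y_{n-1})^2 .
\]
Thus $U:=U_0=\frac12(e^{-y}-1)^2$. The pairs $(D_n,a_n)$ are taken in any order from a fixed finite list of positive values, $0\le k_n\le k$, and $\rho,\beta\ge0$ are fixed. We put $T=2\pi/\Omega$ and $\Omega_n^2=2D_na_n^2$, and assume
\begin{equation}\label{nonres}
2\Omega_n/\Omega\notin\mathbb Z\quad\text{for all }n .
\end{equation}

Stability refers to perturbations of all positions and velocities in $\ell^\infty$. A \emph{flip} is a nondegenerate supercritical period doubling: a simple multiplier crosses $-1$ with nonzero speed while the rest of the spectrum stays inside the unit circle.

\begin{theorem}
Fix $0<\epsilon<1$. There is $s_0\ge5$ such that for every $S>s_0$ the following holds for all sufficiently small $\gamma>0$. Let $k\le\gamma^{2+\epsilon}$, and let $\tau=NT$, where $N$ is any integer with $s_0\le\gamma NT\le S$. Then there are drive amplitudes $F_0<F_1<\dots\uparrow F_\infty$, all equal to $\gamma e^{\Omega}(1+o(1))$, with these properties.

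(a) For $F_0\le F\le F_\infty$, Eq.~\eqref{model} has an exponentially stable $T$-periodic background $b_n(t)=O(\gamma)$.

(b) For every $j\ge0$ and $F_j<F<F_{j+1}$, it also has an exponentially stable solution of least period $2^j\tau$. At $F_{j+1}$ this solution gives rise to the next one by a flip.

(c) $\delta^j(F_\infty-F_j)$ has a positive limit, where $\delta=4.669\ldots$ is Feigenbaum's constant.

(d) At $F=F_\infty$ there is a Lyapunov stable aperiodic solution with $\sup_t\|y(t+2^j\tau)-y(t)\|\to0$ as $j\to\infty$.

(e) The solutions in (b) and (d) are breathers. With constants independent of $j$,
\[
\sup_t y_0=2\ln(1/\gamma)+O(1),\qquad |y_n(t)-b_n(t)|\le C\ln(1/\gamma)\,(Ck/\gamma)^{|n|}.
\]
\end{theorem}

We write $F=\gamma f$, $f_c=e^\Omega$ and $s=\gamma\tau\in[1,S]$. Constants $c$ and $C$, and those implied by $O$ and $\asymp$, may depend on $S$. Constants $C_0$ do not. The symbol $o(1)$ refers to $\gamma\to0$, uniformly in $N$, the $k_n$ and the sequence. All holomorphic maps below are real for real arguments.

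We use the following consequence of Cauchy's estimate twice. A holomorphic map from a ball into the concentric ball of one quarter the radius is a contraction on the latter. It therefore has a unique fixed point, which depends holomorphically on parameters.

\medskip
{\em Long openings of a single oscillator.---} The undamped, undriven Morse oscillator has energy $E=\frac12\dot y^2+U-\frac12$. Its orbit with $E=0$ is the separatrix
\[
Y(t)=\ln\frac{1+t^2}{2}.
\]
We need a damped orbit that leaves and returns along $Y$. On $[0,\tau]$ put
\[
d(t)=1+\min(t,\tau-t),\qquad \alpha(t)=(1+t)^3/d(t).
\]

\begin{lemma}\label{L1}
The equation $\ddot y+\gamma\dot y+U'(y)=0$ has a solution $y_*$ on $[0,\tau]$ with a single maximum and with
\[
\dot y_*(0)=\dot y_*(\tau)=0,\qquad e^{y_*}\asymp d^2,\qquad |\dot y_*|\le C/d .
\]
Both $y_*(t)$ and $y_*(\tau-t)$ converge to $Y(t)$ in $C^1$ on bounded intervals.

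Let $\mathcal L=\partial_t^2+\gamma\partial_t+U''(y_*)$. The solutions of $\mathcal LA=\mathcal LB=0$ with $A(0)=B(\tau)=1$ and $\dot A(0)=\dot B(\tau)=0$ satisfy
\begin{equation}\label{AB}
|A|+d|\dot A|\le C\alpha(t),\qquad |B|+d|\dot B|\le C\alpha(\tau-t),\qquad
\mathcal W_*:=e^{\gamma t}(\dot AB-A\dot B)\asymp\tau^3 .
\end{equation}
\end{lemma}

\begin{proof}
Start at rest at a height $H\ge2$, and follow the solution forward and backward to its first turning points. The forward one exists because the origin is a focus. The backward one exists because anti-damping adds speed at most linearly in the distance, whereas the repulsion grows exponentially. The time between the two turning points is continuous in $H$, bounded at $H=2$, and unbounded as $H\to\infty$. Choose $H$ so that it equals $\tau$.

We have $\frac{d}{dt}(e^{2\gamma t}\dot y_*^2)=-2e^{2\gamma t}U'(y_*)\dot y_*$. Also $e^{\gamma t}\asymp1$, and $U'(y)\asymp e^{-y}$ for $y\ge1$. Hence, on both monotone branches,
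\begin{equation}\label{speed}
\dot y_*^2\asymp e^{-y_*}-e^{-H}\qquad(y_*\ge1).
\end{equation}
The travel time between the levels $1$ and $y$ is therefore $\asymp e^{y/2}-e^{1/2}$. The energy is $O(e^{-H})$ at the top and changes by $\gamma\int\dot y_*^2=O(\gamma)$ above level $1$. The passages between level $1$ and the turning points thus take bounded time. It follows that each branch lasts $\asymp e^{H/2}\asymp\tau$ and that $E=O(\gamma)$ throughout. This proves the assertions on $y_*$.

Put $\phi=\dot y_*$. Then $\mathcal L\phi=0$ and $|\dot\phi|\le C/d^2$. At both ends $\phi=0$ and $\dot\phi=2+o(1)$. For a small $c_1>0$, \eqref{speed} gives $\phi\asymp1/d$ on $I_1=[3,c_1\tau]$ and $-\phi\asymp1/d$ on $I_2=[\tau-c_1\tau,\tau-3]$. The Wronskian identity reads
\begin{equation}\label{wr}
\dot A\phi-A\dot\phi=-\dot\phi(0)e^{-\gamma t}.
\end{equation}
Hence $-\frac{d}{dt}(A/\phi)\asymp d^2$ on $I_1\cup I_2$.

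On $I_1$ this gives $|A|\le Cd^2$, and $A\le-ct^2$ once $t$ exceeds a constant. In particular, $A$ and $\dot A$ are both negative at some bounded time. They remain negative up to $\tau-3$, because $U''(y_*)<0$ on $[3,\tau-3]$. So $A\le-c\tau^2$ on $[c_1\tau,\tau-3]$. Between $I_1$ and $I_2$ we have $|U''(y_*)|\le C/\tau^2$, and Gronwall's inequality gives $|A|+\tau|\dot A|\le C\tau^2$.

On $I_2$ the ratio $A/\phi$ is positive, decreasing and at most $C\tau^3$. At $t=\tau-c_2\tau$ it is at least $cc_2\tau^3$, and afterwards it decreases by at most $Cc_2^3\tau^3$. Taking $c_2$ small, we find that its value $A_1$ at $\tau-3$ satisfies $A_1\asymp\tau^3$. By \eqref{wr}, $A=A_1\phi+O(1)$ in $C^1$ on $[\tau-3,\tau]$. Therefore $\mathcal W_*=e^{s}\dot A(\tau)\asymp\tau^3$.

The bound on $\dot A$ on $I_1\cup I_2$ follows from \eqref{wr}. The bounds on $B$ follow by reversing time, since the estimates do not use the sign of $\gamma$.
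\end{proof}

The problem $\mathcal LJ=G$, $\dot J(0)=v$, $\dot J(\tau)=v'$ has the solution
\[
\mathcal W_*J(t)=e^sv'A(t)-vB(t)-B(t)\int_0^te^{\gamma t'}AG\,dt'-A(t)\int_t^\tau e^{\gamma t'}BG\,dt' .
\]
For $t\le\tau/2$ we have $\alpha(t)=d(t)^2$ and $\alpha(\tau-t)\le C\tau^3/d(t)$. Moreover,
\[
\int_0^t\frac{\alpha(t')}{d(t')^2}\,dt'\le d(t),\qquad \int_t^\tau\frac{\alpha(\tau-t')}{d(t')^2}\,dt'\le \frac{C\tau^3}{d(t)^2}.
\]
The case $t\ge\tau/2$ is symmetric. Thus \eqref{AB} yields
\begin{equation}\label{green}
\|J\|:=\sup\bigl(|J|+d|\dot J|\bigr)\le C\bigl(|v|+|v'|+\sup d^2|G|\bigr).
\end{equation}

\medskip
{\em The closed background.---} Let $\Sigma=\{\operatorname{Re}y>-2,\ |\operatorname{Im}y|<1\}$. Suppose that $y_0\in\Sigma$ and that all other displacements have modulus at most $1$. Then the first derivatives of every $h_n$ are bounded by $C_0k$, and $|h_0|\le C_0k(1+|y_0|)$. Set $\eta=\gamma^{1+\epsilon/2}$.

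\begin{lemma}\label{L2}
For complex $f$ with $|f-f_c|<1$, Eq.~\eqref{model} has a $T$-periodic solution $b(t;f)$, holomorphic in $f$, with $\|b\|+\|\dot b\|\le C_0\gamma$. There is $r_0>0$, independent of $S$, such that for $|f-f_c|<r_0$ this solution is exponentially stable and the following holds.

Prescribe a continuous function $y_0:[0,\tau]\to\Sigma$ with $|y_0|\le C\ln(1/\gamma)$. Solve the equations with $n\ne0$ for $w=(y_n-b_n,\dot y_n-\dot b_n)_{n\neq0}$, starting from $\|w(0)\|<\eta$. The solution exists on $[0,\tau]$ and is holomorphic in the data. Two such solutions with the same $f$ satisfy
\begin{equation}\label{lip}
\|w(t)-\tilde w(t)\|\le C_0e^{-\gamma t/4}\|w(0)-\tilde w(0)\|+C_0\frac k\gamma\sup|y_0-\tilde y_0| .
\end{equation}
In particular, $\|w(t)\|\le(C_0e^{-\gamma t/4}+o(1))\eta$.
\end{lemma}

\begin{proof}
By \eqref{nonres}, the operators $\partial_t^2+\gamma\partial_t+\Omega_n^2$ have uniformly bounded inverses on $T$-periodic functions. The remaining terms are $O(\gamma+\|b\|^2+k\|b\|)$, and the contraction principle gives $b$.

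Consider the real equation $\ddot z+\gamma\dot z+U_n''(b_n(t;f_c))z=0$. After the factor $e^{-\gamma t/2}$ is removed, its monodromy matrix has determinant $1$ and trace $2\cos\Omega_nT+O(\gamma)$. By \eqref{nonres} this matrix is uniformly elliptic. The propagator of the equation is therefore bounded by $C_0e^{-\gamma(t-t')/2}$.

As long as $\|w\|\le r_0\gamma$, the remaining on-site terms have Lipschitz constant at most $C_0r_0\gamma$. Write $w_0=y_0-b_0$. For $r_0$ small and $n\neq0$, variation of constants gives
\begin{equation}\label{duh}
|w_n(t)|\le C_0e^{-\gamma(t-t_0)/2}|w_n(t_0)|+\int_{t_0}^te^{-\gamma(t-t')/2}\Bigl[\frac\gamma8|w_n|+C_0k\bigl(|w_{n-1}|+|w_{n+1}|\bigr)\Bigr]dt'.
\end{equation}
The same inequality holds for the difference of two solutions, and Gronwall's inequality gives \eqref{lip}.

Now take $\tilde w=0$ and $\tilde y_0=b_0$, and note that $(k/\gamma)\ln(1/\gamma)=o(\eta)$. This gives the last assertion and shows that the bound $r_0\gamma$ is never reached. For small perturbations of $b$, inequality \eqref{duh} also applies at $n=0$, which proves stability.
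\end{proof}

\medskip
{\em Driven openings in the chain.---} An opening is very sensitive to its initial data. We therefore prescribe its velocity at both ends instead. Let $p$ be the $T$-periodic solution with mean zero of $\ddot p+\gamma\dot p=\gamma f\sin\Omega t$. Then $p=\gamma p_1+O(\gamma^2)$, where $p_1=-f\Omega^{-2}\sin\Omega t$. For small complex $v$, define $\theta=\theta(v)=v/2+O(v^3)$ by $\dot Y(\theta)=v$.

\begin{lemma}\label{L3}
There is $r>0$ such that, for $|v|,|v'|,|f-f_c|<r$ and $\|\omega\|<1$, Eq.~\eqref{model} has a solution on $[0,\tau]$, holomorphic in these data, with
\[
\dot y_0(0)=v,\qquad\dot y_0(\tau)=v',\qquad w(0)=\eta\omega,
\]
\[
y_0=y_*+p+J,\qquad\|J\|\le C(|v|+|v'|)+o(1).
\]
Write $X_0=y_0(0)$, $X_1=y_0(\tau)$ and $Z=w(\tau)/\eta$. The position mismatch of two consecutive openings is
\[
\Delta(v_-,v,v_+,\omega_-,\omega,f)=X_0(v,v_+,\omega,f)-X_1(v_-,v,\omega_-,f).
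\]
Uniformly in all these variables,
\begin{equation}\label{mel}
\frac\Delta\gamma=M(v,f)+o(1),\qquad M(v,f)=\frac{2\pi\,[1-(f/f_c)\cos\Omega\theta]}{U'(Y(\theta))}.
\end{equation}
\end{lemma}

\begin{proof}
The equation for $J$ is
\[
\mathcal LJ=h_0-\bigl[U'(y_*+p+J)-U'(y_*)-U''(y_*)J\bigr],
\]
with $\dot J(0)=v-\dot p(0)$ and $\dot J(\tau)=v'-\dot p(\tau)$. Here $h_0$ is a holomorphic functional of $J$ by Lemma~\ref{L2}.

For $\|J\|<r_1\le\frac12$, the bracket is at most $C(\gamma+\|J\|^2)/d^2$. Also $d^2|h_0|\le C\gamma^\epsilon\ln(1/\gamma)=o(1)$. By \eqref{green}, the associated integral operator maps the ball of radius $r_1$ into the ball of radius $C(r+r_1^2)+o(1)$. Choose $r_1$ and then $r\le r_0$ so that this is less than $r_1/4$. The fixed point is the required $J$, and \eqref{green} gives its bound.

Put $u=y_*+J$ and $\mathcal E=\frac12\dot u^2+U(u)-\frac12$. Then
\[
-\dot{\mathcal E}=\gamma\dot u^2+[U'(u+p)-U'(u)]\dot u-h_0\dot u .
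\]
We have $|\dot u|\le C/d$ and $\mathcal E(\tau/2)=O(\gamma^2)$. The first two terms on the right are $O(\gamma/d^2)$. The integral of the last is $O(k\ln^2(1/\gamma))=o(\gamma)$. Hence $\mathcal E=O(\gamma)$.

The function $U$ is injective near $Y(0)$, since $U'(Y(0))=-2$. It follows that $u(t)\to Y(t+\theta(v))$ and $u(\tau-t)\to Y(-t+\theta(v'))$ in $C^1$ on bounded intervals.

At the junction of two openings, the values of $\dot u$ agree. So the outgoing energy minus the incoming energy is $[U'(Y(\theta))+o(1)]\Delta$. We can also compute this difference by integrating $\dot{\mathcal E}$ from the junction to the two adjacent midpoints. By dominated convergence it equals $\gamma$ times
\[
\int_{\mathbb R}\bigl[\dot Y^2+U''(Y)\dot Y\,p_1\bigr]dt+o(1),
\]
where $Y$ is evaluated at $t+\theta$. Now $U''(Y)\dot Y=-\dddot Y$ and $\ddot p_1=f\sin\Omega t$. After two integrations by parts the integral becomes
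\[
\int\dot Y^2dt-f\int\dot Y(t+\theta)\sin\Omega t\,dt=2\pi-2\pi fe^{-\Omega}\cos\Omega\theta .\qedhere
\]
\end{proof}

The numerator in \eqref{mel} is the Melnikov function of the Morse oscillator (see Ref.~\cite{KW} and the work cited there). At $(v,f)=(0,f_c)$,
\begin{equation}\label{fold}
M=M_v=0,\qquad M_f=\pi/f_c,\qquad M_{vv}=-\pi\Omega^2/4 .
\end{equation}
The limit $M$ does not depend on $v_\pm$, $\omega_-$ or $\omega$. The next lemma resolves the much weaker dependence on these variables.

\begin{lemma}\label{L4}
At points with $v,v',f-f_c=o(1)$ and $\|\omega\|\le\frac14$, the derivative $\kappa=\partial_{v'}X_0$ is nonzero, and
\[
\partial_vX_1=-(e^{-s}+o(1))\kappa,\qquad\|\partial_\omega X_0\|+\|\partial_\omega X_1\|=o(|\kappa|).
\]
\end{lemma}

\begin{proof}
Let $K(t)$ be the derivative of $y_0(t)$ with respect to $v$, to $v'$, or to $\omega$ in a unit direction. It satisfies
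\[
\ddot K+\gamma\dot K+QK=G,\qquad Q=U''(y_0)-\partial_{y_0}h_0 ,
\]
where $G$ comes from the variation of $y_{\pm1}$. Lemma~\ref{L2} and Cauchy's estimate give $|G|\le Ck\eta\le C\gamma^{3+3\epsilon/2}$. Since $p+J=o(1)$ and $k\tau^2=o(1)$, we also have $|Q-U''(y_*)|\le o(1)/d^2$.

Define $\tilde A$, $\tilde B$ and $\mathcal W$ as in Lemma~\ref{L1}, with $Q$ in place of $U''(y_*)$. By \eqref{AB}, the kernel of the initial value problem for $\mathcal L$ is at most $C\alpha(t)\alpha(\tau-t')/\tau^3$ for $t'\le t$. Furthermore $\alpha(t')\alpha(\tau-t')\le C\tau^3d(t')$. Hence
\[
\frac{|\tilde A(t)|}{\alpha(t)}\le C+o(1)\int_0^t\frac{|\tilde A(t')|}{\alpha(t')}\frac{dt'}{d(t')} .
\]
Gronwall's inequality gives $|\tilde A|\le\tau^{o(1)}\alpha(t)$, and likewise $|\tilde B|\le\tau^{o(1)}\alpha(\tau-t)$. Because $\int_0^\tau\alpha\le C\tau^3\ln\tau$, we obtain
\[
\int_0^\tau|G|\,(|\tilde A|+|\tilde B|)\,dt\le\gamma^{3\epsilon/2-o(1)}=o(1).
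\]
Green's identity, applied with $\tilde B$ and with $\tilde A$, now gives
\[
\mathcal WK(0)=e^s\dot K(\tau)-\tilde B(0)\dot K(0)+o(1),\qquad
\mathcal WK(\tau)=e^s\tilde A(\tau)\dot K(\tau)-\dot K(0)+o(1).
\]
For the variables $v'$, $v$ and $\omega$, the pair $(\dot K(0),\dot K(\tau))$ equals $(0,1)$, $(1,0)$ and $(0,0)$ respectively. Thus
\[
\mathcal W\kappa=e^s+o(1),\qquad\mathcal W\partial_vX_1=-1+o(1),\qquad\mathcal W\partial_\omega X_{0,1}=o(1).\qedhere
\]
\end{proof}

\medskip
{\em Reduction to the quadratic map.---} Let $\mathfrak B=\mathbb C\times\ell^\infty(\mathbb Z\setminus\{0\};\mathbb C^2)$, with the maximum norm.

\begin{proposition}\label{P1}
Given $R,\sigma>0$, there is $s_0$ such that the following holds for $s_0\le s\le S$ and small $\gamma$. There is an increasing affine change of parameter $f=f(\mu)=f_c+o(1)$. There are also holomorphic coordinates $(x,\zeta)\in\mathbb C\times\mathfrak B$, depending holomorphically on $\mu$, in which the time-$\tau$ map $\mathcal F_\mu$ of \eqref{model} satisfies
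\begin{equation}\label{near}
\|\mathcal F_\mu(x,\zeta)-(\mu-x^2,0)\|<\sigma\qquad\text{for }|x|,|\mu|<R,\ \|\zeta\|<1 .
\end{equation}
Solutions starting in this domain have $y_0=y_*+o(1)$ and $\|w\|\le C\eta$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
For $s_0$ large, Lemma~\ref{L2} gives $\|Z\|<\frac14$. So $\omega=Z(v,v,\omega,f)$ has a holomorphic solution $\omega(v,f)$. Consider the two equations
\[
\Delta=0,\qquad\partial_v\Delta=0\qquad\text{at }v_-=v=v_+,\quad\omega_-=\omega=\omega(v,f),
\]
where the derivative is taken in the middle velocity only. After division by $\gamma$, they converge with all derivatives to $M=M_v=0$. By \eqref{fold}, they have a real solution $(v^\circ,f^\circ)=(0,f_c)+o(1)$. Let $\omega^\circ=\omega(v^\circ,f^\circ)$, and evaluate $\kappa$ at this point.

Lemma~\ref{L4} gives $\kappa\ne0$. Since $\kappa=\partial_{v_+}\Delta$, Eq.~\eqref{mel} and Cauchy's estimate give $\kappa=o(\gamma)$. Hence $\ell=-8\kappa/(\pi\Omega^2\gamma)$ is nonzero and tends to $0$. Rescale all velocities and all background variables by
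\[
v=v^\circ+\ell x,\qquad\omega=\omega^\circ+\ell\xi,\qquad f=f^\circ+\tfrac18f_c\Omega^2\ell^2\mu .
\]

We expand $\Delta$ on any fixed bounded set of the new variables. The linear terms in $x_\pm$, $\xi_-$ and $\xi$ are given by Lemma~\ref{L4}, and the linear term in $x$ vanishes. By \eqref{mel}, every second derivative of $\Delta/\gamma$ that involves $v_\pm$, $\omega_-$ or $\omega$ is $o(1)$. Terms of third order in $\ell$ are $O(\gamma\ell^3)=o(|\kappa\ell|)$. With \eqref{fold}, this gives
\begin{equation}\label{henon}
\frac{\Delta}{\kappa\ell}=x_++e^{-s}x_-+x^2-\mu+o(1).
\end{equation}

Next, \eqref{lip} and $k/\gamma=o(\eta)$ show that $\partial_vZ$ and $\partial_{v'}Z$ are $o(1)$, and that $\|\partial_\omega Z\|\le C_0e^{-s/4}+o(1)$. The relation $\omega=Z(v_-,v,\omega_-,f)$ therefore determines $\xi$, with
\[
\|\xi\|\le C_0e^{-s/4}\|\xi_-\|+o(1).
\]

Assign to $(x_-,x,\xi_-)$ the state
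\[
(y_0,\dot y_0,w)=\bigl(X_0(v_-,v,\omega_-,f),\,v_-,\,\eta\omega_-\bigr).
\]
On bounded sets, $\partial_{v'}X_0=\kappa+o(\gamma|\ell|)=\kappa(1+o(1))$, so this map is locally biholomorphic. It is injective, because the state determines the solution and hence its velocity $v$ at time $\tau$.

In these coordinates the time-$\tau$ map is $(x_-,x,\xi_-)\mapsto(x,x_+,\xi)$, where $x_+$ solves $\Delta=0$. Rouch\'e's theorem and \eqref{henon} provide this $x_+$. Finally, put $\zeta=(e^{-s/2}x_-,\xi_-)$. The left side of \eqref{near} is then at most $(R+1)e^{-s/2}+C_0e^{-s/4}+o(1)$, which is less than $\sigma$ for $s_0$ large.
\end{proof}

Equation \eqref{henon} says that successive openings obey, in the limit, the H\'enon map with Jacobian $e^{-\gamma\tau}$.

\medskip
{\em The Feigenbaum cascade.---} We quote three facts from the one-dimensional theory. Let $\mathcal O=\{x:|x^2-1|<5/2\}$. On bounded even holomorphic functions $\varphi$ on $\mathcal O$ with $\varphi(0)=1$, define $\mathcal T\varphi(x)=\varphi(\varphi(\lambda x))/\lambda$, where $\lambda=\varphi(1)$.

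(F1) The operator $\mathcal T$ has a real fixed point $g$ with $g''(0)<0$ and $g'<0$ on $(0,1]$. It satisfies $\lambda_*=g(1)=-0.3995\ldots$ and $g(\lambda_*)>|\lambda_*|$. The function $\psi(x)=g(\lambda_*x)$ maps $\overline{\mathcal O}$ into $\mathcal O$. The derivative $D\mathcal T(g)$ is compact and has the simple eigenvalue $\delta$, and the rest of its spectrum lies inside the unit circle \cite{Lanford,BOT}.

(F2) For $n$ large, the curve $\mu\mapsto\mathcal T^n(1-\mu x^2)$ crosses the local stable manifold of $g$ transversally at $\mu_F=1.401\ldots$ \cite{Lyubich}. On $[0,\mu_F)$, the quadratic family has attracting cycles of periods $1,2,4,\ldots$ on consecutive intervals, joined by flips.

(F3) The local unstable manifold is a curve $g_\nu$ with $\mathcal Tg_\nu=g_{\delta\nu}$. It crosses the real hybrid classes transversally \cite{Lyubich,EW} and carries the same cascade. That is, there is $\nu_*<0$ such that, for large $i$, the map $g_\nu$ has an attracting $2^i$-cycle for $\nu_*\delta^{-i}<\nu<\nu_*\delta^{-i-1}$, and consecutive cycles are joined by flips.

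The next proposition is known in finite dimensions \cite{CEK,GST,CLM}. We need it in $\mathbb C\times\mathfrak B$, so we give a proof.

\begin{proposition}\label{P2}
There are $R,\sigma>0$ such that every real holomorphic family satisfying \eqref{near} has parameters $0=\mu_0<\mu_1<\dots\uparrow\mu_\infty$ with the following properties.

For $\mu_j<\mu<\mu_{j+1}$ there is an attracting cycle of least period $2^j$. Consecutive cycles are joined by flips, and $\delta^j(\mu_\infty-\mu_j)$ has a positive limit.

If $\mathcal F_{\mu_\infty}$ is injective and open on real points, it has a Lyapunov stable aperiodic orbit $(z_i)_{i\in\mathbb Z}$ with compact closure such that $\sup_i\|z_{i+2^j}-z_i\|\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the operator.} Let $\mathbb B$ be the unit ball of $\mathfrak B$, and let $x_0$ be the zero of $g$ in $(0,1)$. The equation $\mathcal Tg=g$ gives $\psi(x_0)=x_0$ and $g'(1)=1/\lambda_*$.

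Consider bounded holomorphic maps $\Phi=(\Phi^1,\Phi^2):\mathcal O\times\mathbb B\to\mathbb C\times\mathfrak B$ near $\Phi_*=(g,0)$. Fix a small $\vartheta>0$ and then a large integer $m$, both specified below. Call $\Phi$ \emph{normalized} if $\Phi^1(0,0)=1$, $\partial_x\Phi^1(0,0)=0$, and $\Phi^2(x,0)=O((x-x_0)^m)$. Define
\[
\mathcal R\Phi=\Lambda^{-1}\circ\Phi\circ\Phi\circ\Lambda,\qquad\Lambda(x,\zeta)=(x_c+\lambda x,\ \vartheta\zeta+P(x)),
\]
where $P$ is a $\mathfrak B$-valued polynomial of degree less than $m$. We choose $(x_c,\lambda,P)$ near $(0,\lambda_*,0)$ so that $\mathcal R\Phi$ is normalized.

The implicit function theorem applies, because the linearized conditions are triangular. Their diagonal entries are $g'(1)g''(0)$, $-1/\lambda_*$, and the map that sends $P$ to the Taylor coefficients of $-P\circ g/\vartheta$ at $x_0$ of order less than $m$. The last is invertible because $g'(x_0)\neq0$. By (F1), all compositions take place strictly inside $\mathcal O\times\mathbb B$, so $\mathcal R$ is holomorphic. On even one-dimensional maps with $\varphi(0)=1$, it reduces to $\mathcal R(\varphi,0)=(\mathcal T\varphi,0)$.

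Write a tangent vector to the normalized maps as $(\chi_1(x)+\chi_2(x,\zeta),\chi_3(x,\zeta))$, with $\chi_2(x,0)=0$. The variations of $x_c$ and $P$ vanish in such a direction. The derivative $D\mathcal R(\Phi_*)$ acts by
\begin{align*}
\chi_1&\mapsto\lambda_*^{-1}\bigl[g'(\psi(x))\chi_1(\lambda_*x)+\chi_1(\psi(x))\bigr]+\text{an even term from the variation of }\lambda,\\
\chi_2&\mapsto\lambda_*^{-1}g'(\psi(x))\,\chi_2(\lambda_*x,\vartheta\zeta),\\
\chi_3&\mapsto\vartheta^{-1}\chi_3(\psi(x),0).
\end{align*}

By Schwarz's lemma the second block has norm $O(\vartheta)$. We fix $\vartheta$ so that this norm is less than $1$.

The map $\psi$ strictly contracts the hyperbolic metric of $\mathcal O$, so $|\psi^j-x_0|\le Cq^j$ for some $q<1$. The third block therefore has spectral radius at most $q^m/\vartheta$. We fix $m$ so that this is less than $1$.

The first block is triangular with respect to parity. On even functions it is $D\mathcal T(g)$. Odd parts are $O(x^3)$ and transform by $\chi\mapsto\lambda_*^{-1}g'(\psi(x))\chi(\lambda_*x)$. The weight equals $\lambda_*^{-2}$ at $0$, so the $j$th power has norm $O(|\lambda_*|^{-2j}|\lambda_*|^{3j})=O(|\lambda_*|^j)$.

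Hence $\Phi_*$ is hyperbolic, with the single unstable eigenvalue $\delta$ and with unstable manifold $(g_\nu,0)$.

\smallskip
\emph{Step 2: the parameter.} Fix $n$ as in (F2), and take $R$ large enough to contain the first $2^n$ quadratic iterates involved. For $\sigma$ small and $\mu$ in a complex neighborhood of $\mu_F$, a linear rescaling of $x$ brings $\mathcal F_\mu^{2^n}$ arbitrarily close to $(\mathcal T^n(1-\mu x^2),0)$. One application of $\mathcal R$ then gives a holomorphic curve $\Gamma_\mu$ of normalized maps. By (F2), it crosses the stable manifold of $\Phi_*$ transversally at a real parameter $\mu_\infty$.

We now argue as in Ref.~\cite{CEL}. Choose holomorphic coordinates $(z,\mathsf n)$ in which the stable manifold is $z=0$ and $(g_\nu,0)$ is the point $(\nu,0)$. In an adapted norm,
\[
\mathcal R(z,\mathsf n)=\bigl(z\,\Theta(z,\mathsf n),\,\mathcal N(z,\mathsf n)\bigr),\qquad\Theta(z,0)=\delta,\qquad\|\mathcal N\|\le\varrho\|\mathsf n\|,\quad\varrho<1 .
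\]
Along an orbit that stays near $\Phi_*$, we have $\mathsf n_j=O(\varrho^j)$ and
\[
z_j=\delta^jz_0\prod_{i<j}\frac{\Theta(z_i,\mathsf n_i)}{\delta},
\]
where the factors are $1+O(\varrho^i)$. Start at $\Gamma_\mu$ with $\mu-\mu_\infty$ a small multiple of $\delta^{-j}$. As $j\to\infty$, the product converges to its nonzero value along the orbit of $\Gamma_{\mu_\infty}$. So there is $c_*\ne0$ such that
\begin{equation}\label{limit}
\mathcal R^j\Gamma_{\mu_\infty+c_*\delta^{-j}\nu}\longrightarrow(g_\nu,0)
\end{equation}
on a complex disc $|\nu|\le\nu_0$. The convergence is uniform over all families satisfying \eqref{near}. The constant $c_*$ is close to its value for the quadratic family, and is thus positive.

Fix $i$ so that one full interval of (F3) lies inside this disc. The derivative of $(g_\nu,0)$ has rank at most one. Attracting cycles and flips persist under small $C^3$ perturbations, and \eqref{limit} holds in $C^3$ on smaller domains by Cauchy's estimates. So, for all $j$ beyond a uniform threshold, $\mathcal F_\mu$ has an attracting cycle of least period $2^{n+1+j+i}$ between two flips. These flips lie at
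\[
\mu=\mu_\infty+c_*\delta^{-j}(\nu_*\delta^{-i}+o(1))\qquad\text{and}\qquad\mu=\mu_\infty+c_*\delta^{-j}(\nu_*\delta^{-i-1}+o(1)),
\]
where $o(1)$ now refers to $j\to\infty$.

The second flip at level $j$ and the first flip at level $j+1$ continue the same cycle of $g_\nu$, viewed before and after one renormalization. They coincide by local uniqueness. The finitely many earlier levels persist from the quadratic family after $\sigma$ is reduced, and they join the later ones for the same reason. This proves the assertions on the cascade.

\smallskip
\emph{Step 3: the limit orbit.} The maps $\Phi_j=\mathcal R^j\Gamma_{\mu_\infty}$ converge to $\Phi_*$. Let $\Lambda_j$ be their coordinate changes, and put $\Psi_j^0=\Lambda_j$ and $\Psi_j^1=\Phi_j\circ\Lambda_j$. Then
\[
\Phi_j\circ\Psi_j^0=\Psi_j^1,\qquad\Phi_j\circ\Psi_j^1=\Psi_j^0\circ\Phi_{j+1}.
\]
For large $j$, both $\Psi_j^0$ and $\Psi_j^1$ send $\mathcal O\times\mathbb B$ into a fixed set strictly inside it. They are therefore uniform contractions in the Carath\'eodory metric \cite{EH}.

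Let $V$ be the real box $|x|<1+c_3$, $\|\zeta\|<1$, with $c_3$ small. By (F1), $\Phi_j$ maps $V$ into itself, and $\Psi_j^0(V)$ and $\Psi_j^1(V)$ are disjoint and lie strictly inside $V$. For each $l$, the $2^l$ sets
\[
\Psi_j^{i_1}\circ\dots\circ\Psi_{j+l-1}^{i_l}(V),\qquad i_1,\dots,i_l\in\{0,1\},
\]
are thus open and disjoint. The map $\Phi_j$ sends them into one another cyclically, and their diameters tend to $0$ as $l\to\infty$.

These sets shrink to a Cantor set on which $\Phi_j$ acts as the dyadic adding machine. Every orbit in this set is aperiodic and returns uniformly close to itself after $2^l$ steps. It is Lyapunov stable, because two points in the same piece remain in a common piece forever. Undoing the finitely many renormalizations gives the required orbit of $\mathcal F_{\mu_\infty}$.
\end{proof}

\medskip
{\em Stable sub-harmonic breathers.---} We can now prove the Theorem. Take $R$ and $\sigma$ from Proposition~\ref{P2}, take $s_0\ge5$ from Proposition~\ref{P1}, and put $F_j=\gamma f(\mu_j)$. The map $\mathcal F_\mu$ is injective and open, since it is the time-$\tau$ map of a differential equation. Part (a) is contained in Lemma~\ref{L2}, and parts (b)--(d) follow from Proposition~\ref{P2}.

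Only the least period needs a comment. A solution determines the drive through \eqref{model}, so each of its periods is a multiple of $T$. Since $y_0=y_*(t\bmod\tau)+o(1)$, each period also lies within $o(1)$ of $\tau\mathbb Z$. It is therefore a multiple of $\tau$, and the least period is $2^j\tau$.

For (e), Lemma~\ref{L1} gives $\max y_*=2\ln(1/\gamma)+O(1)$. Let $\bar w_n=\sup_t|w_n(t)|$. Sending $t_0\to-\infty$ in \eqref{duh} gives
\[
\bar w_n\le C_0\frac k\gamma(\bar w_{n-1}+\bar w_{n+1})\qquad(n\neq0).
\]
Hence $\sup_{|n|\ge l}\bar w_n$ decreases by a factor $2C_0k/\gamma$ at each step in $l$, starting from $O(\ln(1/\gamma))$ at $l=0$. This completes the proof. \hfill$\square$

\medskip
{\em Larger coupling: $k\ge\gamma^2$.---} In these breathers, site $0$ stays above any fixed level for a time $\tau-O(1)>4/\gamma$, while its neighbors stay closed. This is impossible when $k_n=k\ge\gamma^2$ and $F=O(\gamma)$.

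To see this, suppose that $|y_{\pm1}|\le1$ and $y_0\ge L$, where $L\ge3$ is large in terms of $\rho$ and $\beta$. Each bond exerts the force
\[
-k(y_0-y_{\pm1})\Bigl[1+\rho e^{-\beta(y_0+y_{\pm1})}\bigl(1-\tfrac\beta2(y_0-y_{\pm1})\bigr)\Bigr],
\]
and the bracket is at least $\frac34$. Hence $h_0\le-ky_0$. Since $U'(y_0)\ge0$ and $|p|\le1$, the positive function $z=y_0-p-1$ satisfies $\ddot z+\gamma\dot z+kz\le0$. By Sturm comparison, this can last at most $\pi/\sqrt{k-\gamma^2/4}<4/\gamma$. The exponent $2$ in the Theorem is therefore optimal for openings of this duration.

\medskip
{\em Discussion and conclusions.---} We have shown that a single damped, coupled PBD chain carries stable breathers of all the periods $NT,2NT,4NT,\ldots$ as the drive amplitude alone is varied. The stability overlap on which Ref.~\cite{MABR} rests is established at every level, since each breather coexists with the stable background. Damping may remove particular sub-harmonic branches, as observed in that work. It does not bound the periods of stable breathers, and it does not cut off this cascade. In fact, the proof uses the damping accumulated during one opening to make the dynamics nearly one-dimensional.

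In physical units, the cascade lies at the amplitude $(m\gamma\Omega_0/a)\,e^{\Omega/\Omega_0}$ to leading order, where $m$, $a$ and $\Omega_0$ are the mass, Morse parameter and linear frequency of the open base pair. This value does not depend on the surrounding sequence.

The result is asymptotic, and we have not computed how small $\gamma$ must be. The base period is of order $1/\gamma$, and the relative width of the cascade in $F$ tends to zero with $\gamma$. The Theorem therefore does not cover the low-period branches computed in Ref.~\cite{MABR}, and it makes no claim about real DNA. The behavior of these breathers under thermal noise, and the existence of complete cascades when $k\gg\gamma^2$, remain open.

\end{document}
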